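\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\qgr}{qgr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rr}{\mathfrak{r}}

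\begin{document}
\title[Noncommutative flops in dimension four]{Noncommutative flops in dimension four are derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative resolution, noncommutative Bondal-Orlov conjecture, AS-Gorenstein isolated singularity, cluster tilting module, mutation}
\subjclass[2020]{14A22, 16S38, 16E65, 16G50, 14E15}

\begin{abstract}
We study the noncommutative Bondal-Orlov conjecture in dimension four. We prove that two noncommutative resolutions which differ in one indecomposable summand are related by iterated mutation, and hence are derived Morita equivalent. This holds for AS-Gorenstein isolated singularities and for complete local normal Gorenstein domains, isolated or not, with no condition on the summand. It follows that the conjecture is true for every four-dimensional AS-Gorenstein isolated singularity having a resolution with one non-projective summand. We also prove it for Gorenstein fourfolds having a crepant resolution with fibres of dimension at most one. The main step is a descent argument, which combines quadratic identities special to dimension four with a lower bound for Hom spaces over finite-dimensional local algebras.
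\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Crepant resolutions of a singularity are usually not unique, and Bondal and Orlov \cite{BO} predicted that they all have the same derived category. The basic case is that of two resolutions related by a single flop. Van den Bergh \cite{V1} extended the prediction to noncommutative crepant resolutions (NCCRs). An NCCR of a normal Gorenstein domain $R$ is an algebra $\End_R(M)$, with $M\neq0$ reflexive, which is maximal Cohen-Macaulay (MCM) and has finite global dimension. The statement that all NCCRs of $R$ are derived equivalent is known as the noncommutative Bondal-Orlov conjecture. It holds in dimension at most three \cite{I,IR,IW1}.

Li, Shen and Wu \cite{LSW} defined noncommutative resolutions of commonly graded AS-Gorenstein isolated singularities. They showed that in dimension $d$ these are the endomorphism rings of the $(d-1)$-cluster tilting modules. They proved the corresponding conjecture for $d=2,3$, and left it open for $d\geqslant4$.

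In dimension three the equivalence between $\End(M)$ and $\End(N)$ is given by the tilting module $\Hom(M,N)$. In dimension four this module need not be tilting, and no formula for a replacement is known. The positive results in higher dimension concern special situations. Iyama and Wemyss \cite{IW1} assume a bound on depth. \v Spenko and Van den Bergh \cite{SV} treat toric NCCRs of certain toric singularities, and Bin, Han and Hu \cite{BHH} treat locally finite categories. Mutation \cite{IY,IW2} produces derived equivalent resolutions in every dimension, but it is hard to show that a given resolution arises in this way.

We consider the noncommutative counterpart of a single flop. Suppose that $M=U\oplus X$ gives a resolution, with $X$ indecomposable, and that $X$ is replaced by any other module $Y$ such that $U\oplus Y$ again gives a resolution. In dimension four there can be infinitely many such $Y$. Iyama and Yoshino \cite{IY} determined them when the simple module attached to $X$ has no self-extensions in degrees $1,2,3$, and also for the second Veronese subring of $k[[x_1,\dots,x_4]]$. Keller, Murfet and Van den Bergh \cite{KMV} explained the latter result through Kronecker quivers, for algebraic $3$-Calabi-Yau categories having a $3$-cluster tilting object with endomorphism ring $k$. In these cases the algebra $\Lambda$ of endomorphisms of $X$, modulo those factoring through $\add U$, is the base field. In general it is a local algebra, which may be wild. Our main result removes every condition on it.

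Throughout, the base field $k$ is algebraically closed.

\begin{theorem}[Theorem \ref{graded}]\label{intro1}
Let $A$ be a commonly graded AS-Gorenstein isolated singularity of dimension $4$. Suppose that $M=U\oplus X$ and $N$ give noncommutative resolutions of $A$, where $X$ is indecomposable and $U\in\add N$. Then $N$ is an iterated mutation of $M$ along $U$, and $\End_A(M)$ and $\End_A(N)$ are derived Morita equivalent.
\end{theorem}

In particular, the noncommutative Bondal-Orlov conjecture holds for $A$ as soon as one resolution has a single non-projective summand (Corollary \ref{one}). This applies to all ample involutions with trivial homological determinant of noetherian four-dimensional AS-regular algebras (Example \ref{involution}).

For commutative rings the singularity need not be isolated, and finiteness of the global dimension of $\End_R(N)$ becomes part of the conclusion.

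\begin{theorem}[Theorem \ref{commutative}]\label{intro2}
Let $R$ be a complete local normal Gorenstein $k$-algebra of dimension $4$ with residue field $k$. Suppose that $M=U\oplus X$ gives an NCCR, with $X$ indecomposable. Let $N$ be a reflexive module such that $\End_R(N)$ is MCM and $\add U\subsetneq\add N$. Then $N$ is an iterated mutation of $M$ along $U$, and $\End_R(N)$ is an NCCR derived equivalent to $\End_R(M)$.
\end{theorem}

One step of the proof needs no common summand, and gives the following.

\begin{theorem}[Theorem \ref{curves}]
Let $R$ be as in Theorem \ref{intro2}. Suppose that there is a projective crepant resolution $f:Y\to\Spec R$ with $Rf_*\mathcal O_Y=\mathcal O_{\Spec R}$ and with fibres of dimension at most one. Then every NCCR of $R$ is derived equivalent to $Y$.
\end{theorem}

We do not settle the conjecture for arbitrary pairs of resolutions in dimension four. The descent argument below uses that $\Lambda$ is local, and we do not know how to replace several summands at once.

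Here is the idea when $\Lambda$ is finite-dimensional. Mutating $N$ in both directions gives a sequence $(Z_j)_{j\in\mathbb Z}$ of $\Lambda$-modules, and it suffices to show that one of them vanishes. Write $[Z,Z']=\dim\Hom(Z,Z')$. We find integers $\iota_j$, $\lambda$ and $c\geqslant1$ such that
\[
c\dim Z_j=\iota_{j-1}+\iota_j,\qquad c\,[Z_j,Z_{j+1}]=\iota_j^2-\lambda,\qquad c\,[Z_j,Z_j]=\iota_{j-1}\iota_j+\lambda,
\]
and we show that $[Z_{j-1},Z_{j+1}]<[Z_j,Z_j]$ whenever $Z_j\neq0$. If $\Lambda=k$, the inequality says that $\dim Z_j$ is strictly log-concave, so some $Z_j$ is zero. This is the numerical content of reflection functors for Kronecker quivers. For general $\Lambda$ we do not classify any modules. We bound their Hom spaces from below using a quotient of $\Lambda$ of dimension at most four, and this is enough to run a descent on $\iota_j$.

Section 2 collects the background. Section 3 proves the bound for local algebras, and Section 4 carries out the descent. Section 5 applies it to noncommutative resolutions.

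\section{Preliminaries}

\subsection{Notations and conventions}
Modules are finitely generated right modules, except for local cohomology modules. A \emph{commonly graded} algebra is a locally finite, bounded-below $\mathbb Z$-graded algebra. Modules over such an algebra are graded, $\add$ includes all degree shifts, and $\Hom$ and $\Ext$ denote the sums over all degrees. For finitely generated modules over a noetherian algebra, these agree with the ungraded groups. We write $\Hom^i=H^i\RHom$, and $D$ denotes Matlis duality.

We treat two kinds of algebras $B$ at the same time.
\begin{enumerate}
\item[(G)] $B$ is a noetherian commonly graded AS-regular algebra of dimension $4$.
\item[(C)] $B$ is an NCCR of a complete local normal Gorenstein $k$-algebra $(R,\mathfrak m)$ of dimension $4$ with residue field $k$.
\end{enumerate}
In both cases $B$ has global dimension $4$, projective covers exist, and the Krull-Schmidt theorem holds. Let $J$ be the (graded) radical of $B$. We take $B$ basic, so that $B/J$ is a product of copies of $k$. For a module $T$ and a finite-dimensional module $Z$, put
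\[
\chi(T,Z)=\sum_i(-1)^i\dim\Ext^i_B(T,Z).
\]

\subsection{Noncommutative resolutions and mutation}
Let $A$ be a commonly graded AS-Gorenstein isolated singularity of dimension $4$. This means that $A$ is noetherian and AS-Gorenstein of dimension $4$, and that $\qgr A$ has finite global dimension. An MCM generator $M$ \emph{gives a noncommutative resolution} if $\End_A(M)$ has global dimension $4$ and is MCM over itself. We use the following results.

\begin{theorem}[{\cite{LSW}}]\label{LSW}
\leavevmode
\begin{enumerate}
\item A module $M$ gives a noncommutative resolution of $A$ if and only if it is $3$-cluster tilting. In this case $B=\End_A(M)$ is as in \textup{(G)}.
\item For such $M$, the functor $\Hom_A(M,-)$ is an equivalence between the modules of depth at least $2$ over $A$ and over $B$. It induces an equivalence $\qgr A\cong\qgr B$ commuting with shifts. The quotient of $B$ by the maps factoring through $\add A$ is finite-dimensional.
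\item The category $\qgr A$ has global dimension $3$. For an MCM module $N$ and $i\leqslant2$, the group $\Ext^i_A(N,N)$ can be computed in $\qgr A$.
\end{enumerate}
\end{theorem}

These are Theorems 6.5 and 6.6, then Theorem 4.12, Proposition 6.2 and Corollary 5.12, and finally Lemmas 5.9 and 5.5 of \cite{LSW}.

In case (C), with $B=\End_R(M)$, the functor $\Hom_R(M,-)$ is fully faithful on reflexive modules, and $B\cong\Hom_R(B,R)$ as bimodules. For every prime $\mathfrak p$, the Auslander-Buchsbaum formula $\pdim+\depth=\dim R_{\mathfrak p}$ holds for nonzero $B_{\mathfrak p}$-modules. See \cite[\S2]{IR} and \cite[\S2]{IW2}.

\begin{definition}
Let $U\in\add N$. The \emph{right mutation} of $N$ along $U$ is $U\oplus\Ker g$, where $g:U'\to N$ is a right $\add U$-approximation. We say that $N$ is an \emph{iterated mutation} of $M$ along $U$ if, up to additive closure, one of $M$ and $N$ is obtained from the other by finitely many right mutations along $U$, possibly none.
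\end{definition}

\begin{theorem}[{\cite[Theorem 1.1]{HX}}]\label{HX}
Let $T\xrightarrow{u}P\xrightarrow{g}T'$ be morphisms in an additive category, and let $Q$ be an object with $P\in\add Q$. Suppose that $u$ is a kernel of $g$ and a left $\add Q$-approximation, and that $g$ is a cokernel of $u$ and a right $\add Q$-approximation. Then $\End(Q\oplus T)$ and $\End(Q\oplus T')$ are derived equivalent.
\end{theorem}

\subsection{Local cohomology}
Let $\Gamma=\varinjlim\Hom_B(B/J^n,-)$. There is an invertible bimodule $\Omega$ and a natural isomorphism of complexes of left $B$-modules
\begin{equation}\label{local}
\RHom_B(T,\Omega)\cong D(R\Gamma(T))[-4]
\end{equation}
for bounded complexes $T$ with finitely generated cohomology. In case (C) this is local duality over $R$, with $\Omega=B$. In case (G) it is local duality \cite{V3} for the balanced dualizing complex $\Omega[4]$; see \cite[Theorem 2.21 and the proof of Proposition 2.25]{LSW}. In particular $\pdim T\leqslant4-\depth T$ for a module $T$.

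Put $\nu=-\otimes_B\Omega$. If $Z$ has finite-dimensional total cohomology, then \eqref{local} gives $\RHom_B(Z,B)\cong D(\nu Z)[-4]$. Tensoring with $T$, we obtain isomorphisms
\begin{equation}\label{serre}
\Hom^i_B(Z,T)\cong D\Hom^{4-i}_B(T,\nu Z),
\end{equation}
natural in the complexes $Z$ and $T$. For such $Z$ we also have $\RHom_B(Z,R\Gamma(T))\cong\RHom_B(Z,T)$.

For modules $T$ and $W$, define
\[
\E^i(T,W)=\Hom^i_B\bigl(T,\operatorname{cone}(R\Gamma(W)\to W)\bigr).
\]
In case (G) these are the Ext groups in $\qgr B$, as one sees from an injective resolution of $W$. They have long exact sequences in both variables, and they vanish if $T$ or $W$ is finite-dimensional. We call $T$ \emph{rigid} if $\E^1(T,T)=\E^2(T,T)=0$.

\begin{lemma}\label{E}
Let $e\in B$ be an idempotent, of degree zero in case \textup{(G)}.
\begin{enumerate}
\item If $\depth W\geqslant2$, then $\E^0(T,W)=\Hom_B(T,W)$, and $\Ext^1_B(T,W)$ embeds in $\E^1(T,W)$.
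\item For $i=1,2$ we have $\E^i(eB,W)\cong R^{i+1}\Gamma(W)e$ and $\E^i(T,eB)\cong\Ext^i_B(T,eB)$.
\item If $T$ is rigid and $\depth T\geqslant2$, then $\Ext^1_B(T,T)=0$ and $\Hom^3_B(T,R\Gamma(T))=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use the exact sequence
\[
\Hom^i_B(T,R\Gamma(W))\to\Ext^i_B(T,W)\to\E^i(T,W)\to\Hom^{i+1}_B(T,R\Gamma(W))\to\Ext^{i+1}_B(T,W).
\]
The complex $R\Gamma(W)$ has no cohomology below degree $\depth W$, and $R\Gamma(eB)$ is concentrated in degree $4$. For (3), note also that $\pdim T\leqslant2$.
\end{proof}

\begin{lemma}\label{twoterm}
Let $e$ be as above, with $1-e$ primitive. Suppose that $\depth T\geqslant3$ and $\Ext^1_B(T,T\oplus eB)=0$. Then either $T$ is projective, or there is an exact sequence $0\to P_1\to P_0\to T\to0$ with $P_0\in\add eB$ and $0\neq P_1\in\add(1-e)B$.
\end{lemma}
\begin{proof}
Take a minimal projective resolution $0\to P_1\to P_0\to T\to0$. The functor $\Ext^1_B(T,-)$ is right exact. So for every simple quotient $S'$ of $T\oplus eB$, we have $\Hom_B(P_1,S')=\Ext^1_B(T,S')=0$. Thus $\add P_1\cap\add(P_0\oplus eB)=0$, and the assertion follows.
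\end{proof}

\section{Hom spaces over local algebras}

In this section $\Lambda$ is a finite-dimensional local algebra with radical $\rr$ and residue field $k$, and gradings play no role. Put $v=\dim\rr/\rr^2$ and $[Z,Z']=\dim\Hom_\Lambda(Z,Z')$.

Suppose that a minimal presentation of $Z$ has $t$ generators and $b$ relations, and that a minimal presentation of the left module $DZ'$ has $s$ generators and $b'$ relations. Let $\varphi\in M_{t\times b}(\rr)$ and $\psi\in M_{b'\times s}(\rr)$ be the presentation matrices. Then
\begin{equation}\label{matrix}
D\Hom_\Lambda(Z,Z')\cong Z\otimes_\Lambda DZ'\cong
\frac{M_{t\times s}(\Lambda)}{\varphi M_{b\times s}(\Lambda)+M_{t\times b'}(\Lambda)\psi}.
\end{equation}
For $w\leqslant v$, the algebra $\Lambda$ has a quotient $k\oplus V$ with $V^2=0$ and $\dim V=w$. Over this quotient the denominator lies in $M_{t\times s}(V)$ and has dimension at most $bs+b't$. Hence
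\begin{equation}\label{twolayers}
[Z,Z']\geqslant\max\{ts,\ (w+1)ts-bs-b't\}.
\end{equation}

\begin{proposition}\label{test}
Let $n=2$ and $v\geqslant1$, or let $n=4$ and assume that either $v\geqslant3$, or $v=2$ and $\rr^2\neq0$. Then there are non-negative functions $\alpha$ and $\beta$ on isomorphism classes of $\Lambda$-modules with the following properties.
\begin{enumerate}
\item $\alpha(Z)\leqslant\dim Z$ and $\beta(Z)\leqslant\dim Z$.
\item $n\,[Z,Z']\geqslant\alpha(Z)\beta(Z')$.
\item If $\Lambda^{p_2}\xrightarrow{\partial_2}\Lambda^{p_1}\xrightarrow{\partial_1}\Lambda^{p_0}$ is a complex whose matrices have entries in $\rr$, then
\[
\alpha(\Coker\partial_1)+\beta\bigl(\Ker(\partial_2\otimes_\Lambda D\Lambda)\bigr)\geqslant n(p_0-p_1+p_2).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
If $n=2$, choose a quotient $\bar\Lambda=\Lambda/\mathfrak a\cong k[x]/(x^2)$. If $n=4$ and $v=2$, choose $\rr^3\subseteq\mathfrak a\subset\rr^2$ with $\dim\rr^2/\mathfrak a=1$. Then $\bar\Lambda=\Lambda/\mathfrak a=k\oplus V\oplus kz$, where $\dim V=2$ and the product $V\times V\to kz$ is a nonzero bilinear form.

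\emph{Case 1: $n=2$, or $n=4$, $v=2$ and the form is nondegenerate.} Here $\bar\Lambda$ is a Frobenius algebra of dimension $n$. Put
\[
\alpha(Z)=\dim Z/Z\mathfrak a,\qquad\beta(Z)=\dim\{x\in Z\mid x\mathfrak a=0\}.
\]
Property (1) is clear. For (3), let $r_i$ be the rank over $k$ of $\partial_i\otimes_\Lambda\bar\Lambda$. Since $D\bar\Lambda\cong\bar\Lambda$ as left modules, the left side of (3) equals $(np_0-r_1)+(np_2-r_2)$. Moreover $r_1+r_2\leqslant np_1$, because $\partial_1\partial_2=0$.

For (2) it suffices to prove $n[Z,Z']\geqslant\dim Z\dim Z'$ for indecomposable $\bar\Lambda$-modules. Equality holds if either module is free, since $\bar\Lambda\cong D\bar\Lambda$. Otherwise both are killed by the socle of $\bar\Lambda$. If $n=2$ they are simple, and we are done. If $n=4$, apply \eqref{twolayers} over the three-dimensional algebra $\bar\Lambda/kz$, where $b=3t-\dim Z$ and $b'=3s-\dim Z'$. With $x=\dim Z/t$ and $y=\dim Z'/s$, we have $x+y\leqslant6$ and
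\[
4[Z,Z']\geqslant4ts\max\{1,x+y-3\}\geqslant ts\,(x+y)^2/4\geqslant ts\,xy.
\]

\emph{Case 2: $n=4$, and either $v\geqslant3$, or $v=2$ and the form has rank one.} With the notation of \eqref{matrix}, put
\[
\alpha(Z)=\max\{0,4t-2b\},\qquad\beta(Z')=\max\{0,4s-2b'\}.
\]
In (3) we have $t=p_0$, $s=p_2$ and $b,b'\leqslant p_1$, so (3) holds. For (2) we may assume that $t,s>0$ and that $x=2-b/t$ and $y=2-b'/s$ lie in $(0,2]$. We must show that $[Z,Z']\geqslant ts\,xy$.

Suppose that $v\geqslant3$. Then \eqref{twolayers} with $w=3$ gives $[Z,Z']\geqslant ts(x+y)\geqslant ts\,xy$. The same quotient of $\Lambda$ shows that $\dim Z\geqslant4t-b$ and $\dim Z'\geqslant4s-b'$, which gives (1).

Suppose that $v=2$. The product on $V$ is $uu'=\xi(u)\eta(u')z$ for linear forms $\xi$ and $\eta$, which we extend by zero on $z$. A column of $\varphi$, or a row of $\psi$, generates a $\bar\Lambda$-submodule of dimension at most two. This gives (1). If $\min\{x,y\}\leqslant1$, then \eqref{twolayers} with $w=2$ gives
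\[
[Z,Z']\geqslant ts\max\{1,x+y-1\}\geqslant ts\,xy.
\]
Otherwise $b<t$ and $b'<s$. Over $\bar\Lambda$, the denominator in \eqref{matrix} is the sum of the two spaces
\[
\varphi M_{b\times s}(k)+M_{t\times b'}(k)\psi
\quad\text{and}\quad
\bigl(\xi(\varphi)M_{b\times s}(k)+M_{t\times b'}(k)\eta(\psi)\bigr)z.
\]
The first has dimension at most $bs+b't$. The second has dimension
\[
ts-(t-\rank\xi(\varphi))(s-\rank\eta(\psi))\leqslant ts-(t-b)(s-b').
\]
Therefore $[Z,Z']\geqslant3ts-bs-b't+(t-b)(s-b')=(2t-b)(2s-b')=ts\,xy$.
\end{proof}

\section{Mutation sequences}

Let $B$ be as in (G) or (C). In this section we fix an idempotent $e$, of degree zero in case (G), such that
\begin{equation}\label{hyp}
1-e\text{ is primitive},\qquad \Lambda=B/BeB\text{ is finite-dimensional},\qquad\nu(\add eB)=\add eB.
\end{equation}
Then $\Lambda$ is local with residue field $k$, and $\nu$ preserves $\Lambda$-modules. Let $S$ be the simple $\Lambda$-module and put $c=\chi(S,S)$. By \eqref{serre}, every $\Lambda$-module $Z$ satisfies
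\begin{equation}\label{orth}
\RHom_B(eB,Z)=0=\RHom_B(Z,eB).
\end{equation}

\begin{lemma}\label{c}
We have $c\geqslant1$. If $v=2$ and $\rr^2=0$, then $c\geqslant2$.
\end{lemma}
\begin{proof}
For every $\Lambda$-module $Z$ we have $\Hom_B(BeB,Z)=0$, so $\Ext^1_B(\Lambda,Z)=0$. By \eqref{serre}, $\Ext^3_B(\Lambda,\Lambda)=0$ as well. Thus $c(\dim\Lambda)^2=\chi(\Lambda,\Lambda)>0$.

Again by \eqref{serre}, $c=2-2v+\dim\Ext^2_B(S,S)$. Since $\Ext^1_B(\Lambda,S)=0$, the change of rings spectral sequence shows that $\Ext^2_\Lambda(S,S)$ embeds in $\Ext^2_B(S,S)$. The former has dimension $4$ when $v=2$ and $\rr^2=0$.
\end{proof}

\subsection{Links}
This subsection describes the mutation of Iyama and Yoshino \cite{IY} in terms of $B$-modules. Write $T\sim T'$ if $T\oplus P\cong T'\oplus P'$ as ungraded modules, for some $P,P'\in\add eB$.

\begin{definition}
A module $T$ is \emph{admissible} if $\depth T\geqslant2$ and $R^i\Gamma(T)e=0$ for $i=2,3$. A \emph{link} from $T$ to $T'$ is an exact sequence
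\begin{equation}\label{link}
0\to T\to P\to T'\to Z\to0
\end{equation}
in which $T$ and $T'$ are admissible, $P\in\add eB$, and $Z$ is a $\Lambda$-module.
\end{definition}

By \eqref{local} and \eqref{hyp}, the second condition of admissibility is equivalent to $\Ext^i_B(T,eB)=0$ for $i=1,2$. So for admissible $T$ and $i=1,2$, the left module $\Ext^i_B(T,B)$ is a finitely generated $\Lambda$-module. Hence it is finite-dimensional, and so are $R^2\Gamma(T)$ and $R^3\Gamma(T)$.

\begin{lemma}\label{links}
\leavevmode
\begin{enumerate}
\item Every admissible module is the source of a link and the target of a link.
\item In a link \eqref{link}, $T\to P$ is a left and $P\to T'$ is a right $\add eB$-approximation. Each of $T$ and $T'$ determines the other up to $\sim$, and
\[
Z\cong T'\otimes_B\Lambda\cong R^2\Gamma(T),\qquad R^2\Gamma(T')\cong R^3\Gamma(T).
\]
\item The algebras $\End_B(eB\oplus T)$ and $\End_B(eB\oplus T')$ are derived equivalent.
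\item $T$ is rigid if and only if $T'$ is rigid. In this case $\Ext^1_B(T,T')=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Given $T'$, choose a surjection $P\to I=T'eB$ with $P\in\add eB$, and let $T$ be its kernel. Put $Z=T'/I$. The long exact sequences of local cohomology give $\depth T\geqslant2$ and
\[
R^2\Gamma(T)\cong R^1\Gamma(I)\cong Z,\qquad R^3\Gamma(T)\cong R^2\Gamma(I)\cong R^2\Gamma(T').
\]
So $T$ is admissible.

Now let $T$ be given. The kernel of $T\to T^{**}$ is filtered by subquotients of the modules $\Ext^i_{B^o}(\Ext^i_B(T,B),B)$ with $i\geqslant1$. These vanish, because $\Ext^i_B(T,B)$ is finite-dimensional for $i=1,2$ and zero for $i\geqslant3$. So $T$ embeds in a free module. Also $B$ embeds in an object of $\add eB$, through left multiplication by finitely many generators of the left $eBe$-module $eB$. Indeed, the kernel is an ideal killed by $BeB$ on the left. It is therefore finite-dimensional, and hence zero.

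It follows that a left $\add eB$-approximation $T\to P$ is injective. One exists, since $\Hom_B(T,eB)$ is finitely generated over $eBe$. Its cokernel $I$ satisfies $\Gamma(I)=0$ and $R^1\Gamma(I)\cong R^2\Gamma(T)$. The saturation $T'=\varinjlim\Hom_B(J^n,I)$ has depth at least $2$ and fits into an exact sequence $0\to I\to T'\to R^2\Gamma(T)\to0$. For $i=1,2$ we have $\Ext^i_B(T',eB)\cong\Ext^i_B(I,eB)$. This vanishes for $i=1$ by the approximation property, and for $i=2$ because $\Ext^1_B(T,eB)=0$.

(2) Let $I$ be the image of $P\to T'$. Since $Ze=0$, we have $I=T'eB$, and $P\to T'$ is a right approximation. The displayed isomorphisms follow as in (1). Since $\Ext^1_B(I,eB)\cong\Ext^1_B(T',eB)=0$, the map $T\to P$ is a left approximation. By Schanuel's lemma, $T'$ determines $T$ up to $\sim$. By its dual for left approximations, $T$ determines $I$ up to $\sim$, and $T'$ is the saturation of $I$.

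(3) If $\depth W\geqslant2$, then $\Hom_B(T',W)=\Hom_B(I,W)$. So Theorem \ref{HX} applies in the category of modules of depth at least $2$, with morphisms of all degrees.

(4) By Lemma \ref{E}(2), $\E^i(T,P)=0=\E^i(P,T')$ for $i=1,2$. Applying $\E(T,-)$ and $\E(-,T')$ to \eqref{link} gives
\[
\E^2(T,T)\cong\E^1(T,T')\cong\E^2(T',T').
\]
It also identifies $\E^1(T,T)$ and $\E^1(T',T')$ with the quotients of $\Hom_B(T,T')$ by the images of $\Hom_B(T,P)$ and of $\Hom_B(P,T')$, respectively. By (2), both images consist of the maps factoring through $\add eB$. The last assertion follows from Lemma \ref{E}(1).
\end{proof}

\subsection{Numerical relations}
Let $T_0$ be a rigid admissible module with $\nu T_0\sim T_0$. Choose links
\begin{equation}\label{sequence}
0\to T_{j-1}\to P_j\to T_j\to Z_j\to0\qquad(j\in\mathbb Z).
\end{equation}
All $T_j$ are rigid. Since $\nu$ takes links to links, Lemma \ref{links}(2) gives $\nu T_j\sim T_j$. Hence $\nu Z_j\cong Z_j$ as ungraded modules. Moreover,
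\begin{equation}\label{Z}
T_j\otimes_B\Lambda\cong Z_j,\qquad R^2\Gamma(T_j)\cong Z_{j+1},\qquad R^3\Gamma(T_j)\cong Z_{j+2}.
\end{equation}
Put $h_j=\dim Z_j$ and $\iota_j=\chi(T_j,S)$.

\begin{proposition}\label{relations}
There is an integer $\lambda$ such that the following hold for all $j$.
\begin{enumerate}
\item $ch_j=\iota_{j-1}+\iota_j$.
\item $\Ext^1_B(Z_j,Z_j)=0$, and $\iota_j>0$ if $Z_j\neq0$.
\item $c\,[Z_j,Z_{j+1}]=\iota_j^2-\lambda$ and $c\,[Z_j,Z_j]=\iota_{j-1}\iota_j+\lambda$.
\item If $Z_j\neq0$, then $[Z_{j-1},Z_{j+1}]<[Z_j,Z_j]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Apply $\chi(-,S)$ to \eqref{sequence}.

(2) and (3). Let $I_m$ be the image of $P_m\to T_m$. Since $\Ext^2_B(T_j,P_m)=0$ and $\pdim T_j\leqslant2$, we have $\Ext^2_B(T_j,I_m)=0$. Hence $\Ext^1_B(T_j,T_m)\to\Ext^1_B(T_j,Z_m)$ is surjective. By Lemmas \ref{E}(3) and \ref{links}(4),
\[
\Ext^1_B(T_j,Z_j)=0=\Ext^1_B(T_j,Z_{j+1}).
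\]
As $\Hom_B(I_j,Z_j)=0$, the group $\Ext^1_B(Z_j,Z_j)$ embeds in $\Ext^1_B(T_j,Z_j)$, and so is zero.

For a $\Lambda$-module $Z$, \eqref{Z} and \eqref{serre} give
\begin{equation}\label{ends}
\Hom_B(T_j,Z)\cong\Hom_B(Z_j,Z),\qquad D\Ext^2_B(T_j,\nu Z)\cong\Ext^2_B(Z,T_j)\cong\Hom_B(Z,Z_{j+1}).
\end{equation}
Computing $\chi(T_j,Z_j)$ and $\chi(T_j,Z_{j+1})$, we obtain
\[
\iota_jh_j=[Z_j,Z_j]+[Z_j,Z_{j+1}],\qquad\iota_jh_{j+1}=[Z_j,Z_{j+1}]+[Z_{j+1},Z_{j+1}].
\]
The first equation completes the proof of (2). Multiplying both by $c$ and using (1), we get
\[
c\,[Z_j,Z_j]-\iota_{j-1}\iota_j=\iota_j^2-c\,[Z_j,Z_{j+1}]=c\,[Z_{j+1},Z_{j+1}]-\iota_j\iota_{j+1}.
\]
So this number is independent of $j$. Call it $\lambda$.

(4) Put $T=T_{j-1}$ and $K=\tau_{\leqslant3}R\Gamma(T)$. By \eqref{Z} there is a triangle
\[
Z_j[-2]\to K\to Z_{j+1}[-3]\to Z_j[-1].
\]
The group $\Hom^3_B(T,K)$ embeds in $\Hom^3_B(T,R\Gamma(T))$, which is zero by Lemma \ref{E}(3). Thus we have an exact sequence
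\[
0\to\Hom_B(T,Z_{j+1})\to\Ext^2_B(T,Z_j)\xrightarrow{\theta}\Hom^4_B(T,K).
\]
By \eqref{ends}, the first two terms have dimensions $[Z_{j-1},Z_{j+1}]$ and $[Z_j,Z_j]$. It remains to show that $\theta\neq0$.

By \eqref{serre}, $\theta$ is dual to the restriction map
\[
\Hom^0_B(K,\nu T)\to\Hom^0_B(Z_j[-2],\nu T).
\]
Here we may replace $\nu T$ by $T$, by \eqref{orth} and because $\nu T\sim T$. The canonical map $K\to T$ restricts to a map $Z_j[-2]\to T$ which induces an isomorphism on $R^2\Gamma$. This restriction is nonzero when $Z_j\neq0$.
\end{proof}

\subsection{The descent}

\begin{theorem}\label{descent}
Assume \eqref{hyp}, and let $T_0$ be a rigid admissible module with $\nu T_0\sim T_0$. Then some $T_m$ in \eqref{sequence} is projective.

If moreover $T_0\notin\add eB$, then $eB\oplus T_0$ is an iterated mutation of $B$ along $eB$, and $\End_B(eB\oplus T_0)$ is derived equivalent to $B$.
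\end{theorem}
\begin{proof}
We first show that some $Z_j$ vanishes. Suppose not. Then all $h_j$ and $\iota_j$ are positive integers.

If $v\leqslant1$, then $\Lambda\cong k[x]/(x^r)$ for some $r\geqslant1$. Over this algebra, a module without self-extensions is free. So each $Z_j$ is free by Proposition \ref{relations}(2), and Proposition \ref{relations}(4) reads $h_{j-1}h_{j+1}<h_j^2$. This fails when $h_j$ is minimal.

Now let $v\geqslant2$. Put $n=2$ if $c\geqslant2$, and $n=4$ if $c=1$. Then $nc\geqslant4$, and by Lemma \ref{c} we may take functions $\alpha$ and $\beta$ as in Proposition \ref{test}.

Tensor a minimal projective resolution of $T_j$ with $\Lambda$. We get a complex as in Proposition \ref{test}(3), with $p_0-p_1+p_2=\iota_j$ and $\Coker\partial_1\cong Z_j$. Since $\pdim T_j\leqslant2$ and $\Ext^2_B(T_j,B)$ is a left $\Lambda$-module, \eqref{local} gives
\[
\Ker(\partial_2\otimes_\Lambda D\Lambda)\cong D\Ext^2_B(T_j,\Lambda)\cong D\Ext^2_B(T_j,B)\cong R^2\Gamma(\nu T_j)\cong Z_{j+1}.
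\]
Hence $\alpha(Z_j)+\beta(Z_{j+1})\geqslant n\iota_j$. So there are real numbers $d_j$ with $|d_j|\leqslant\iota_j$ such that
\[
\alpha(Z_j)\geqslant\tfrac n2(\iota_j+d_j),\qquad\beta(Z_{j+1})\geqslant\tfrac n2(\iota_j-d_j).
\]
Proposition \ref{test}(1), Proposition \ref{relations}(1) and $nc\geqslant4$ now give
\begin{equation}\label{monotone}
\iota_{j-1}\geqslant\iota_j+2d_j,\qquad\iota_{j+1}\geqslant\iota_j-2d_j.
\end{equation}
Proposition \ref{test}(2) gives, for all $i$ and $j$,
\[
c\,[Z_i,Z_{j+1}]\geqslant(\iota_i+d_i)(\iota_j-d_j).
\]
Take $i=j$ and $i=j-1$, and use parts (3) and (4) of Proposition \ref{relations}. We obtain
\[
\lambda\leqslant d_j^2\qquad\text{and}\qquad(\iota_{j-1}+d_{j-1})(\iota_j-d_j)<\iota_{j-1}\iota_j+\lambda
\]
for all $j$. If $d_{j-1}\geqslant0\geqslant d_j$, then the product on the left is at least
\[
\iota_{j-1}\iota_j+|d_{j-1}d_j|\geqslant\iota_{j-1}\iota_j+\min\{d_{j-1}^2,d_j^2\}\geqslant\iota_{j-1}\iota_j+\lambda,
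\]
which is impossible. Thus $d_{j-1}\geqslant0$ implies $d_j>0$.

If some $d_i$ is non-negative, then $d_j>0$ for all $j>i$, and \eqref{monotone} gives $\iota_i>\iota_{i+1}>\cdots$. If all $d_j$ are negative, then \eqref{monotone} gives $\iota_0>\iota_{-1}>\cdots$. Neither can happen for positive integers. So $Z_j=0$ for some $j$.

By \eqref{Z}, $\depth T_{j-1}\geqslant3$, and Lemma \ref{twoterm} applies to $T_{j-1}$. Either $T_{j-1}$ is projective, or there is a link from a projective module to $T_{j-1}$. In the second case $T_{j-2}$ is projective, by Lemma \ref{links}(2). This proves the first assertion.

If $T_m\in\add eB$, then $T_0\sim0$ by Lemma \ref{links}(2), so $T_0\in\add eB$. Otherwise $\add(eB\oplus T_m)=\add B$. By Lemma \ref{links}, each $eB\oplus T_{j-1}$ is a right mutation of $eB\oplus T_j$, and their endomorphism rings are derived equivalent. The second assertion follows.
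\end{proof}

\section{Noncommutative resolutions}

Let $B=\End(M)$, and let $e$ be the projection onto a summand $U$ of $M$, so that $eB=\Hom(M,U)$. The functor $\Hom(M,-)$ is left exact, and it takes right $\add U$-approximations to right $\add eB$-approximations. It is fully faithful on modules of depth at least $2$ in case (G), and on reflexive modules in case (C). Both classes are closed under kernels. So a module $N$ in this class is an iterated mutation of $M$ along $U$ if and only if $\Hom(M,N)$ is an iterated mutation of $B$ along $eB$.

\subsection{AS-Gorenstein isolated singularities}

\begin{lemma}\label{nakayama}
Suppose that $M$ and $N$ give noncommutative resolutions $B$ and $B'$ of a commonly graded AS-Gorenstein isolated singularity $A$ of dimension $4$. Let $T=\Hom_A(M,N)$. Then $\nu T\in\add T$.
\end{lemma}
\begin{proof}
Let $\pi$ be the quotient functor to $\qgr B$. By \eqref{local}, for projective $P$ there is an isomorphism of functors on $\qgr B$,
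\[
D\Ext^3(\pi P,-)\cong\Hom(-,\pi\nu P),
\]
natural in $P$. Since $N$ is MCM, there is an exact sequence $0\to N\to F^0\to F^1$ with $F^0$ and $F^1$ free. As $M$ is a generator, this yields an exact sequence $0\to T\to P^0\to P^1$ with $P^0$ and $P^1$ projective. The category $\qgr B$ has global dimension $3$, so
\[
0\to D\Ext^3(\pi T,-)\to D\Ext^3(\pi P^0,-)\to D\Ext^3(\pi P^1,-)
\]
is exact. Therefore $D\Ext^3(\pi T,-)$ is represented by $\pi\nu T$.

The equivalence $\qgr B\cong\qgr A\cong\qgr B'$ takes $\pi T$ to the image of $B'$. By \eqref{local} for $B'$, the same functor is represented by an object of $\add\pi T$. Hence $\pi\nu T\in\add\pi T$. Both $T$ and $\nu T$ have depth at least $2$, so $\nu T\in\add T$.
\end{proof}

\begin{theorem}\label{graded}
Let $A$ be a commonly graded AS-Gorenstein isolated singularity of dimension $4$. Suppose that $M=U\oplus X$ and $N$ give noncommutative resolutions of $A$, where $X$ is indecomposable and $U\in\add N$. Then $N$ is an iterated mutation of $M$ along $U$, and $\End_A(M)$ and $\End_A(N)$ are derived Morita equivalent.
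\end{theorem}
\begin{proof}
If $X\in\add N$, then $\add M=\add N$, since both modules are $3$-cluster tilting. So assume that $X\notin\add N$. Then $\add M\cap\add N=\add U$, and in particular $A\in\add U$. We may assume that $M$ and $N$ are basic, meaning that no two of their indecomposable summands agree up to shift.

Let $B=\End_A(M)$, let $e$ be the projection onto $U$, and let $T=\Hom_A(M,N)$. By Theorem \ref{LSW}(2), $B/BeB$ is finite-dimensional. By Lemma \ref{nakayama}, the autoequivalence $\nu$ permutes the indecomposable summands of $T$ up to shift, so $\nu T\sim T$. It also permutes those of $B$, and hence those of $\add B\cap\add T=\add eB$. Thus \eqref{hyp} holds.

By Theorem \ref{LSW}, $\depth T\geqslant2$ and $\E^i(T,T)\cong\Ext^i_A(N,N)=0$ for $i=1,2$. Since $eB\in\add T$, Lemma \ref{E}(2) shows that $T$ is admissible. Finally $T\notin\add eB$, because $\add N$ cannot be properly contained in $\add M$. Now apply Theorem \ref{descent}, noting that $\End_B(T)\cong\End_A(N)$.
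\end{proof}

\begin{corollary}\label{one}
Let $A$ be as in Theorem \ref{graded}, and suppose that $A\oplus X$ gives a noncommutative resolution for some indecomposable $X$. Then, up to additive closure, every noncommutative resolution is given by $A\oplus X'$, where $X'$ is a syzygy or cosyzygy of $X$ of some order. All noncommutative resolutions of $A$ are derived Morita equivalent.
\end{corollary}
\begin{proof}
Take $U=A$ in Theorem \ref{graded}. Right mutation along $A$ is the passage to the first syzygy, which is invertible on the stable category of MCM modules.
\end{proof}

\subsection{Gorenstein fourfolds}
Let $R$ and $B=\End_R(M)$ be as in (C). Here $\nu$ is the identity.

\begin{proposition}\label{obstruction}
Let $N$ be a reflexive $R$-module such that $\End_R(N)$ is MCM, and let $T=\Hom_R(M,N)$. Then $\depth T\geqslant2$ and $T$ is rigid. The module $F=R^2\Gamma(T)$ is finite-dimensional and satisfies $\Ext^1_B(F,F)=0$. If $F\neq0$, then $\chi(F,F)>0$.
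\end{proposition}
\begin{proof}
The module $T$ is reflexive over $R$. So it has depth at least $2$, and it is projective at primes of height at most $2$. At a prime $\mathfrak p$ of height $3$ we argue as in \cite{IR,IW2}. There is a projective resolution $0\to Q_1\to Q_0\to T_{\mathfrak p}\to0$, and hence an exact sequence
\[
0\to\End_R(N)_{\mathfrak p}\to\Hom(Q_0,T_{\mathfrak p})\to\Hom(Q_1,T_{\mathfrak p})\to\Ext^1_B(T,T)_{\mathfrak p}\to0.
\]
The first term has depth $3$, the next two have depth at least $2$, and the last has finite length. By the depth lemma the last term is zero.

It follows that $\Ext^i_B(T,T)$ is finite-dimensional for all $i>0$. So $\E^i(T,T)\cong R^{i+1}\Gamma_{\mathfrak m}(\End_R(N))=0$ for $i=1,2$. Also $DF\cong\Ext^2_B(T,B)$ is supported at $\mathfrak m$, so $F$ is finite-dimensional.

The lowest possible cohomology of $R\Gamma(T)$ is $F$, in degree $2$. Hence $\Ext^1_B(W,F)$ embeds in $\Hom^3_B(W,R\Gamma(T))$ for every module $W$. Taking $W=T$ and using Lemma \ref{E}(3), we get $\Ext^1_B(T,F)=0$. Taking $W=F$, we see that $\Ext^1_B(F,F)$ embeds in
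\[
\Ext^3_B(F,T)\cong D\Ext^1_B(T,F)=0.
\]
By \eqref{serre}, $\Ext^3_B(F,F)=0$ too. The last assertion follows.
\end{proof}

\begin{theorem}\label{commutative}
Suppose that $M=U\oplus X$ gives an NCCR of $R$, with $X$ indecomposable. Let $N$ be a reflexive module such that $\End_R(N)$ is MCM and $\add U\subsetneq\add N$. Then $N$ is an iterated mutation of $M$ along $U$, and $\End_R(N)$ is an NCCR derived equivalent to $\End_R(M)$.
\end{theorem}
\begin{proof}
Put $T=\Hom_R(M,N)$. If $X\in\add U$, then $T$ is MCM and hence projective, so $N\in\add U$. This is excluded. We may therefore take $M$ basic, with $X\notin\add U$. Let $e$ be the projection onto $U$, let $\Lambda=B/BeB$, and let $S$ be the unique simple $\Lambda$-module.

By Proposition \ref{obstruction}, $T$ is rigid of depth at least $2$. The module $Te=\Hom_R(U,N)$ is MCM, so $R^i\Gamma(T)e=0$ for $i=2,3$. If $\Lambda$ is finite-dimensional, then Theorem \ref{descent} gives the mutations and the derived equivalence.

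Suppose that $\Lambda$ is infinite-dimensional. Choose a prime $\mathfrak p$ in its support with $\dim R/\mathfrak p=1$, and choose $x\in\mathfrak m\setminus\mathfrak p$. Let $Z$ be the quotient of $\Lambda/\mathfrak p\Lambda$ by its largest finite-dimensional submodule. Then $x$ acts injectively on $Z$, and $Z/xZ$ is a nonzero finite-dimensional $\Lambda$-module. Thus
\[
\chi(S,S)\dim(Z/xZ)=\chi(Z,S)-\chi(Z,S)=0.
\]
So $\chi$ vanishes on finite-dimensional $\Lambda$-modules, and $R^2\Gamma(T)=0$ by Proposition \ref{obstruction}.

Now Lemma \ref{twoterm} applies, since $eB\in\add T$. If $T$ is projective, then $\add N=\add M$. Otherwise the sequence $0\to P_1\to P_0\to T\to0$ of that lemma shows that $B$ is the right mutation of $T$ along $eB$, up to additive closure. As $\Ext^1_B(T,eB)=0$, the sequence satisfies the hypotheses of Theorem \ref{HX}.

In all cases $\End_R(N)\cong\End_B(T)$ is derived equivalent to $B$. So it has finite global dimension, and is an NCCR.
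\end{proof}

\begin{theorem}\label{curves}
Suppose that $R$ has an NCCR $B=\End_R(M)$ such that $\chi(F,F)\leqslant0$ for all finite-dimensional $B$-modules $F$. Then $\Hom_R(M,N)$ is a tilting $B$-module whenever $N$ gives an NCCR.

In particular, let $f:Y\to\Spec R$ be a projective crepant resolution with $Rf_*\mathcal O_Y=\mathcal O_{\Spec R}$ and with fibres of dimension at most one. Then every NCCR of $R$ is derived equivalent to $Y$.
\end{theorem}
\begin{proof}
Let $B'=\End_R(N)$ and $T=\Hom_R(M,N)$. By Proposition \ref{obstruction}, $\depth_RT\geqslant3$. So $T$ has projective dimension at most one over both $B$ and $B'^o$. We have $\Ext^1_B(T,T)=0$ by Lemma \ref{E}(3). Writing $T=\Hom_R(N^*,M^*)$, we get $\Ext^1_{B'^o}(T,T)=0$ and $\End_{B'^o}(T)\cong B^o$ in the same way. Applying $\Hom_{B'^o}(-,T)$ to a projective resolution of $T$ over $B'^o$ gives an exact sequence $0\to B\to T^0\to T^1\to0$ with $T^0,T^1\in\add T_B$. Thus $T_B$ is a tilting module with endomorphism ring $B'$.

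For the second assertion, Van den Bergh's theorem (\cite{V2}, \cite[Theorem 5.1]{V1}) provides an NCCR $B$ and an $R$-linear derived equivalence between $B$ and $Y$. Finite-dimensional $B$-modules correspond to complexes supported on the closed fibre, which has codimension at least $3$. By Gillet and Soul\'e \cite{GS}, the codimension filtration on the rational Grothendieck groups with supports of a regular scheme is multiplicative. So for two such complexes $\mathcal F$ and $\mathcal G$, the class of $\mathcal F^\vee\otimes^L\mathcal G$ lies in codimension $6$ after tensoring with $\mathbb Q$. Since $\dim Y=4$, it is zero. Hence $\chi=0$ on finite-dimensional modules, and the first assertion applies.
\end{proof}

\subsection{Examples}

\begin{example}\label{involution}
Let $\operatorname{char}k\neq2$, and let $C$ be a noetherian connected graded AS-regular algebra of dimension $4$. Let $G=\langle g\rangle$ be generated by a graded automorphism of order two with trivial homological determinant, and let $C_-$ be its $(-1)$-eigenspace. Suppose that $C/CC_-C$ is finite-dimensional, that is, $G$ is ample. By Mori and Ueyama \cite{MU}, $A=C^G$ is an AS-Gorenstein isolated singularity and $\End_A(C)\cong C\#G$. So $C=A\oplus C_-$ gives a noncommutative resolution, and $C_-$ is indecomposable because $(C\#G)_0=k\times k$. By Corollary \ref{one}, every noncommutative resolution of $C^G$ is derived Morita equivalent to $C\#G$.

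For instance, take $C=k_{-1}[x_0,x_1,x_2,x_3]$, and let $g$ be the permutation $(0\,2)(1\,3)$ of the variables. It fixes the socle of the Koszul dual $k[y_0,\dots,y_3]/(y_0^2,\dots,y_3^2)$, so its homological determinant is trivial. Here $\Lambda=C/(x_0-x_2,\,x_1-x_3)$ is the exterior algebra on two generators, which is neither hereditary nor of finite representation type.
\end{example}

\begin{example}
Let $\operatorname{char}k\neq2$, let $R$ be the second Veronese subring of $k[[x_1,\dots,x_4]]$, and let $X$ be the module of odd power series. Theorem \ref{commutative} with $U=R$ recovers the classification of $3$-cluster tilting $R$-modules in \cite{IY}. Here $\Lambda=k$ and $c=8$. For $T_0=\Hom_R(R\oplus X,X)$ we have $h_0=\iota_0=\lambda=1$, and Proposition \ref{relations} gives $\iota_{-1}=7$ and $h_{-1}=6$. Thus, if $X'$ is the second syzygy of $X$, the module $\Hom_R(R\oplus X,R\oplus X')$ has depth exactly $2$. So the depth bound used in dimension three already fails in this example.
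\end{example}

\end{document}
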